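\documentclass[secnumarabic,nobibnotes,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Filter-free heralding of single photons in programmable temporal shapes\\ with an optimal error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design a parametric down-conversion (PDC) source that heralds single photons in programmable temporal shapes without spectral filtering. It consists of $N$ unpoled waveguide sections driven by frequency-shifted copies of one shaped pulse. For all shapes of duration $\tau$ shorter than the signal--idler walk-off $T$, its infidelity falls as $\tan^{2N}(\pi\tau/4T)$, up to a factor polynomial in $N$. We prove that no poling pattern and no choice of the $N$ pumps improves this exponential rate. For parameters estimated from a demonstrated KTP waveguide, four sections give a purity above $0.9997$ for every superposition of the first four Hermite-Gauss modes. The results are analytical and hold in the lossless single-pair model.
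\end{abstract}

\maketitle

A photon that must interfere with another photon, or be absorbed by a memory, has to occupy a single prescribed temporal mode. Networks that use these modes as an alphabet also need to change the mode at will \cite{Brecht}. Filters can purify and reshape a photon, but they discard part of the light \cite{MeyerScott}, so it is preferable to emit the required mode directly.

Ansari \emph{et al.} \cite{Ansari} did this with a waveguide in which pump and signal share a group velocity \cite{Mosley}, so that the signal copies the pump envelope. With a filtered herald they measured purities from $0.99$ for a Gaussian down to $0.81$ for the third-order Hermite-Gauss mode. They named filter-free operation as the next goal. Engineered poling has since given excellent unfiltered Gaussian photons, with a measured upper bound on the purity of $0.9993$ \cite{Faleo}. However, with one pump and linear dispersion, exact separability requires Gaussian functions \cite{Quesada}. A quantum pulse gate in the herald arm can select structured modes and has given purities above $0.90$ \cite{Bhattacharjee}, but it is again a filter.

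Additional pump fields offer more freedom. Arbitrary joint spectra are possible in principle with a continuum of pump modes incident from the side \cite{Walton}. In third-order media, two pumps that walk through each other can give separable pairs \cite{Christensen}. Crystal superlattices \cite{URen} and multi-stage nonlinear interferometers \cite{Cui}, including ones with binomial weights \cite{Ma}, shape the joint spectrum with a common pump. Closest to our work, Montenegro and Barros \cite{Montenegro} attach a separate spectrum to each of several spatial pump modes. By numerical optimisation over ten modes they obtain separable Hermite-Gauss photons up to second order. They also note that interfering separately pumped crystals would serve the same purpose. To our knowledge, no earlier work gives an error guarantee for arbitrary shapes with finitely many pumps, or a limit on what $N$ pumps can do.

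Here we supply both, and the two have the same exponent. One fixed unpoled device produces every shape in a given time window, with a purity known in closed form. Its error is exponentially small in $N$, whereas the error of the single-pump architecture falls at best quadratically with crystal length. A lower bound valid for all designs then identifies the exact exponential rate.

\section{Theory}

We work to first order in the pump amplitude and neglect loss, as in the joint-spectrum model of Ref.~\cite{Ansari}. With $N$ independently shaped pumps feeding the same signal and idler modes, the joint spectral amplitude is
\begin{equation}
f(\omega_{\rm s},\omega_{\rm i})=\sum_{k=1}^N\alpha_k(\omega_{\rm s}+\omega_{\rm i})\,\phi_k(\omega_{\rm s},\omega_{\rm i}).
\end{equation}
Let $t$ and $s$ be the emission times of signal and idler, and write the temporal amplitude as $\psi(t,u)$ with $u=s-t$. In a medium of length $L$, the delay $u$ lies in a window of length $T=L|v_{\rm s}^{-1}-v_{\rm i}^{-1}|$, which we take to be $[0,T]$. A Fourier transform in $t$ at fixed $u$ gives
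\begin{equation}
\hat\psi(\Omega,u)=\sum_{k=1}^N\alpha_k(\Omega)\,G_k(\Omega,u),\qquad G_k(\Omega,\cdot)\in L^2[0,T],
\label{general}
\end{equation}
where $\Omega=\omega_{\rm s}+\omega_{\rm i}$. This form allows any dispersion and poling compatible with the window. Throughout, functions on $[0,T]$ are extended by zero.

Under asymmetric group-velocity matching (AGVM) with linear dispersion, $G_k$ does not depend on $\Omega$, and
\begin{equation}
\psi(t,u)=\sum_{k=1}^N A_k(t)\,G_k(u).
\label{agvm}
\end{equation}
The pump envelopes $A_k$ are programmable. The profiles $G_k$ are fixed by the device, and we allow them to be arbitrary complex functions. The source of Ref.~\cite{Ansari} has $N=1$ and constant $G_1$.

An unfiltered idler detection prepares the signal in a state $\rho$. For a normalised target shape $A$, the fidelity and purity are $\mathcal F=\langle A|\rho|A\rangle$ and $\mathcal P=\operatorname{Tr}\rho^2\ge\mathcal F^2$. For targets supported in $[-\tau/2,\tau/2]$, the smallest worst-case error of an AGVM source is
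\begin{equation}
\varepsilon_N=\inf_{\{G_k\}}\ \sup_{A}\ \inf_{\{A_k\}}\ (1-\mathcal F).
\end{equation}
We put
\begin{equation}
r=\tau/T,\qquad \theta=\tan(\pi r/4),
\end{equation}
and write $c$ and $C$ for positive absolute constants.

\begin{theorem}\label{main}
For all $N\ge1$ and $0<r<1$,
\begin{equation}
c\,N^{-7}\theta^{2N}\ \le\ \varepsilon_N\ \le\ 2rN\,\theta^{2N-2}.
\label{mainbound}
\end{equation}
In particular $\varepsilon_N^{1/N}\to\tan^2(\pi\tau/4T)$ as $N\to\infty$. The upper bound is achieved without poling. The lower bound holds for a flat-top target, even if the device is built for that target alone. For fixed $N$ and $r\to0$, $\varepsilon_N$ is of exact order $r^{2N}$.
\end{theorem}

A herald filter does not evade the lower bound. If it accepts a fraction $p$ of the pairs and yields fidelity $\mathcal F'$, then $p\mathcal F'\le\mathcal F$, because its measurement operator is at most the identity. A different dispersion does not help either, provided that the herald stays in one mode while the signal is reprogrammed.

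\begin{theorem}\label{any}
Let $0<r<1$. For any source of the form (\ref{general}) and any fixed normalised idler mode $H$,
\begin{equation}
\sup_A\ \inf_{\{\alpha_k\}}\left(1-\frac{|\langle A\otimes H|\psi\rangle|^2}{\|\psi\|^2}\right)\ge c\,N^{-7}\theta^{2N}.
\end{equation}
For the unpoled source of Theorem~\ref{main} and a suitable $H$, the left side is at most $4rN\theta^{2N-2}$.
\end{theorem}

Section~\ref{design} gives the constructions, and Section~\ref{limit} proves the lower bounds.

\section{Source design}\label{design}

Place $N$ unpoled AGVM sections of length $L$ in series. Between sections, remove the pump and undo the signal--idler walk-off with a birefringent element. Tune the sections, for instance by temperature, so that their phase mismatches differ in steps of $2\pi/L$. Their idler frequencies are then displaced by $\nu_k=(2k-N-1)\pi/T$. Drive section $k$ with the target pulse, shifted by the same $\nu_k$ and weighted by a fixed number $c_k$:
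\begin{equation}
G_k(u)=e^{-i\nu_ku}\quad(0\le u\le T),\qquad A_k(t)=c_kA(t)e^{-i\nu_kt}.
\end{equation}
One waveguide would also do, if it had $N$ pump modes of equal group velocity with propagation constants spaced by $2\pi/L$.

The two phase factors combine into a function of the idler time alone:
\begin{equation}
\psi=A(t)\,h(s)\,\mathbf 1[t\le s\le t+T],\qquad h(s)=\sum_kc_ke^{-i\nu_ks}.
\label{state}
\end{equation}
The photons are therefore correlated only through the two edges of the walk-off window. We choose the weights to make $h$ small at those edges.

\subsection{Purity and fidelity}

The function $|h|^2$ has period $T$. Normalise it by $\int_0^T|h|^2=1$ and define $Q(t)=\int_0^t|h|^2$. Tracing out the idler integrates $|h|^2$ over $[t,t+T]\cap[t',t'+T]$, so
\begin{equation}
\rho(t,t')=A(t)A^*(t')\,\bigl(1-|Q(t)-Q(t')|\bigr)_+ ,
\end{equation}
where $x_+=\max(x,0)$. The temporal intensity of the photon is exactly $|A|^2$. Let $\langle\cdot\rangle$ denote the average over independent $t,t'$ with density $|A|^2$. For every shape, compactly supported or not,
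\begin{equation}
\mathcal F=\bigl\langle(1-|Q(t)-Q(t')|)_+\bigr\rangle,\qquad
\mathcal P=\bigl\langle(1-|Q(t)-Q(t')|)_+^2\bigr\rangle .
\label{exact}
\end{equation}

If $A$ is supported in $[-\tau/2,\tau/2]$, then $Q(t)$ lies in an interval of length $q=\int_{-\tau/2}^{\tau/2}|h|^2$. With $\Phi$ the distribution function of $Q(t)$, we get
\begin{equation}
1-\mathcal F\le\langle|Q(t)-Q(t')|\rangle=2\int\Phi(1-\Phi)\le q/2 .
\label{qbound}
\end{equation}
Making $q$ small is a classical window-design problem \cite{Dolph,Slepian}. We use Dolph's Chebyshev weights,
\begin{equation}
h(s)\propto h_0(s)=\mathsf T_{N-1}\!\left(\frac{\sin(\pi s/T)}{\sin(\pi r/2)}\right),
\label{cheb}
\end{equation}
where $\mathsf T_n$ is the Chebyshev polynomial. By parity, $h_0$ contains only the frequencies $\nu_k$. We have $|h_0|\le1$ for $|s|\le\tau/2$. The inequality $\mathsf T_n(x)\ge\frac12(x+\sqrt{x^2-1})^n$ for $x\ge1$ gives $h_0(T/2)\ge\frac12\theta^{1-N}$. By the Cauchy--Schwarz inequality, $|h_0(T/2)|^2\le(N/T)\int_0^T|h_0|^2$. Hence $q\le4rN\theta^{2N-2}$, which proves the upper bound in (\ref{mainbound}).

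For $H=h\mathbf 1_{[0,T]}$, Eq.~(\ref{state}) gives $\langle A\otimes H|\psi\rangle=1-\langle|Q(t)|\rangle\ge1-q/2$. This proves the last statement of Theorem~\ref{any}.

At fixed $N$, the bound just obtained is of order $r^{2N-1}$. Apodised poling gains the last power of $r$. Let $\ell=T-\tau$, and take $H(s)=\sin^N[\pi(s-\tau/2)/\ell]$ on $[\tau/2,T-\tau/2]$ and zero elsewhere. Let $t_k$ be the $N$ Chebyshev nodes of $[-\tau/2,\tau/2]$, with Lagrange polynomials $l_k$. Set $G_k(u)=H(u+t_k)$ and $A_k=A\,l_k$. The interpolation remainder for $t\mapsto H(\cdot+t)$ gives
\[
\|\psi-A\otimes H\|\le2(\tau/4)^N\|H^{(N)}\|/N! .
\]
Parseval's identity gives $\|H^{(N)}\|\le(N\pi/\ell)^N\|H\|$. Therefore $\varepsilon_N\le4[e\pi r/(4-4r)]^{2N}$, as required for the last statement of Theorem~\ref{main}.

\subsection{Heralding efficiency and brightness}

No filter is used, so in the lossless model each herald is accompanied by its signal photon. The pair probability of the unpoled source is proportional to $T\sum_k|c_k|^2$, and the total pump energy to $\sum_k|c_k|^2$. The yield per unit pump energy thus equals that of one uniform section, for every $N$ and every shape.

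Errors in the weights enter at second order. Suppose the vector $(c_k)$ has a relative amplitude and phase error $\kappa<1$ in the Euclidean norm. Then $h$ changes pointwise by at most $\kappa\sqrt{N/T}$, and (\ref{qbound}) becomes
\begin{equation}
1-\mathcal F\le\frac{(\sqrt q+\kappa\sqrt{Nr})^2}{2(1-\kappa)^2}.
\end{equation}

\subsection{Hermite-Gauss modes in KTP}

For pulses with tails it is convenient to use binomial weights, $h\propto\sin^{N-1}(\pi s/T)$. From $|\sin x|\le|x|$ we obtain
\[
|Q(t)|\le K_N|t/T|^{2N-1},\qquad K_N=\frac{(2\pi)^{2N-2}}{(2N-1)\binom{2N-2}{N-1}} .
\]
Since $\langle|Q(t)-Q(t')|\rangle\le\sqrt{2\langle Q^2\rangle}$, Eq.~(\ref{exact}) yields
\begin{equation}
1-\mathcal P\le2(1-\mathcal F)\le 2K_N\sqrt{2\langle t^{4N-2}\rangle}\,\big/\,T^{2N-1}.
\label{moment}
\end{equation}
Let $\sigma$ be the rms duration of the Gaussian mode. The Hermite-Gauss mode of order $n$ has
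\[
\langle t^{2p}\rangle_n=\sigma^{2p}(2p-1)!!\sum_j2^j\binom nj\binom pj .
\]
The operator $t^{2p}$ is positive and preserves parity. Bounding each parity block by its trace shows that any superposition of orders $0$ to $3$ has $\langle t^{2p}\rangle\le\langle t^{2p}\rangle_1+\langle t^{2p}\rangle_3$. For $N=2,3,4,5$ and $p=2N-1$, this sum equals $(2p-1)!!\,\sigma^{2p}$ times $70$, $242$, $590$ and $1178$.

For comparison, we bound the purity of a single-pump AGVM source with any poling. If $\psi=A_1(t)G(u)$ with $\|G\|=1$, the photon has intensity $|A_1|^2$. Its purity is $\langle|R(\Delta)|^2\rangle$, where $\Delta=t-t'$ and $R$ is the autocorrelation of $G$. The Boas--Kac inequality \cite{BoasKac} states that $|R(\Delta)|\le\cos[\pi/(\lceil T/|\Delta|\rceil+1)]$. Thus
\begin{equation}
1-\mathcal P\ge\left\langle\sin^2\frac{\pi|\Delta|}{T+2|\Delta|}\right\rangle
\ge\pi^2\left(\frac{\langle\Delta^2\rangle}{T^2}-\frac{4\langle|\Delta|^3\rangle}{T^3}\right).
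\label{single}
\end{equation}
The second step follows from $\sin^2y\ge y^2(1-y^2/3)$ and $(1-4x)(1+2x)^2\le1-12x^2$, with $x=|\Delta|/T$. For the third-order mode, $\langle\Delta^2\rangle=14\sigma^2$ and $\langle\Delta^4\rangle=444\sigma^4$, so $\langle|\Delta|^3\rangle\le\sqrt{14\cdot444}\,\sigma^3$.

Reference~\cite{Ansari} does not quote $T$. We estimate $T\approx4.6$~ps from a group-index difference of about $0.087$ over its 16~mm waveguide. Reading its 2~nm pump width at 670~nm as an intensity FWHM gives $\sigma\approx0.14$~ps. We therefore take $T=33\sigma$. With this value and $N=1$, Eq.~(\ref{exact}) gives $\mathcal P\approx0.89$ for the first-order mode, slightly below the $0.919$ modelled there.

Table~\ref{tab} evaluates (\ref{moment}) and (\ref{single}). The single-pump source is given the whole length $NL$, that is, a walk-off $NT$. Two sections already beat every such source in purity, and four reduce the impurity more than twenty-fold.

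\begin{table}[h]
\caption{Bounds on the unfiltered impurity $1-\mathcal P$ for $T=33\sigma$, evaluated from the closed forms. The middle column covers all superpositions of Hermite-Gauss orders $0$ to $3$. The last column is for the third-order mode.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$N$ & $N$ unpoled sections & One pump, any poling, length $NL$\\
\hline
2 & $\le1.7\times10^{-2}$ & $\ge2.0\times10^{-2}$\\
3 & $\le1.8\times10^{-3}$ & $\ge1.0\times10^{-2}$\\
4 & $\le2.7\times10^{-4}$ & $\ge6.5\times10^{-3}$\\
5 & $\le4.8\times10^{-5}$ & $\ge4.3\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Optimality}\label{limit}

A separable state has the form $A(t)H(u+t)$. To approach it, the $N$ profiles of the device must approximate all the translates of $H$ at once. Both lower bounds follow from a limit on how well this can be done. Put $a=\tau/2$.

\begin{proposition}\label{prop}
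Let $0<r<1$, let $H\in L^2(\mathbb R)$, and let $\mathcal G\subset L^2[0,T]$ be a subspace of dimension at most $N$. Then
\begin{equation}
D(H,\mathcal G)^2:=\frac1\tau\int_{-a}^{a}\dist\bigl(H(\cdot+t),\mathcal G\bigr)^2dt\ \ge\ cN^{-7}\theta^{2N}\|H\|^2 .
\end{equation}
\end{proposition}

To deduce the lower bound in Theorem~\ref{main}, take the flat-top target $A_0=\tau^{-1/2}\mathbf 1_{[-a,a]}$. There is a unit vector $H$ with $\mathcal F=|\langle A_0\otimes H|\psi\rangle|^2/\|\psi\|^2$, so
\[
1-\mathcal F=\min_{z\in\mathbb C}\|A_0\otimes H-z\psi\|^2 .
\]
For each $t$, the function $z\psi(t,\cdot)$ lies in $\mathcal G=\operatorname{span}\{G_k\}$. Hence $1-\mathcal F\ge D(H,\mathcal G)^2$.

For Theorem~\ref{any}, use the targets $A_0(t)e^{-i\xi t}$. Let $\mathcal G_\Omega=\operatorname{span}\{G_k(\Omega,\cdot)\}$, and let $\chi(\Omega)\in L^2(du)$ be the unitary Fourier transform of $A_0(t)H(u+t)$ in $t$. For any pumps, the error for target $\xi$ is at least
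\[
\int\dist(\chi(\Omega-\xi),\mathcal G_\Omega)^2\,d\Omega .
\]
By Parseval's identity, $\int\dist(\chi(\zeta),\mathcal G)^2d\zeta=D(H,\mathcal G)^2$ for each fixed $\mathcal G$. Average the error over $|\xi|\le X$, and keep only $|\Omega|\le X-Y$ and $|\Omega-\xi|\le Y$. The average is then at least
\[
\Bigl(1-\frac YX\Bigr)\Bigl(cN^{-7}\theta^{2N}-\int_{|\zeta|>Y}\|\chi(\zeta)\|^2d\zeta\Bigr).
\]
Letting $X\to\infty$ and then $Y\to\infty$ proves the theorem.

It remains to prove Proposition~\ref{prop}. We first replace $\mathcal G$ by $N$ real frequencies, and then use potential theory to show that each frequency gains at most a factor of about $\theta$. Standard facts about subharmonic functions can be found in Refs.~\cite{Ransford,Hayman}. We write $\nu=x+iy$ and $D=D(H,\mathcal G)$, and set
\begin{equation}
\delta=\frac a{2N},\qquad b=a-\delta,\qquad\lambda=\frac Nb,\qquad\theta_1=\tan\frac{\pi b}{2T}.
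\end{equation}

\subsection{Reduction to $N$ frequencies}

Let $H_0=H\mathbf 1_{[b,T-b]}$. Functions in $\mathcal G$ vanish outside $[0,T]$. For $t\in[b,a]$, the squared distance in the definition of $D$ is therefore at least $\int_{-\infty}^b|H|^2$. For $t\in[-a,-b]$ it is at least $\int_{T-b}^\infty|H|^2$. Since $\tau/\delta=4N$,
\begin{equation}
\|H-H_0\|\le2\sqrt N D,\qquad D_0:=D(H_0,\mathcal G)\le3\sqrt N D.
\label{trunc}
\end{equation}
If $H_0=0$ we are done. Otherwise, let $\hat H$ be the unitary Fourier transform of $H_0(\cdot+T/2)$. It is entire, with $|\hat H(\nu)|\le{\rm const}\cdot e^{(T/2-b)|y|}$.

Given real nodes $x_1,\dots,x_N$, let $d(x)$ be the distance of $e^{ixt}$ from the span of the $e^{ix_jt}$ in $L^2([-a,a],dt/\tau)$. We claim that there are distinct nodes with
\begin{equation}
\int|\hat H(x)|^2d(x)^2dx\le(N+1)D_0^2 .
\label{nodes}
\end{equation}
This is a continuous version of volume sampling \cite{Deshpande}. The kernel $H_0(t+u)$ lies within Hilbert--Schmidt distance $D_0$ of a kernel of rank at most $N$. Its singular values therefore satisfy $\sum_{k>N}s_k^2\le D_0^2$. They are also the singular values of the kernel $e^{ixt}\hat H(x)$.

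Let $\Gamma(x_1,\dots,x_n)$ be the Gram determinant of the functions $e^{ix_jt}$. By the Fredholm expansion, the $n$th elementary symmetric function of the $s_k^2$ is
\[
e_n=\frac1{n!}\int\Gamma(x_1,\dots,x_n)\prod_j|\hat H(x_j)|^2dx_j>0 .
\]
Moreover, $\Gamma(x_1,\dots,x_N,x)=\Gamma(x_1,\dots,x_N)\,d(x)^2$. Draw the nodes with density proportional to $\Gamma\prod_j|\hat H(x_j)|^2$. The left side of (\ref{nodes}) then has mean $(N+1)e_{N+1}/e_N\le(N+1)\sum_{k>N}s_k^2$, which proves the claim. We fix such nodes from now on.

\subsection{A subharmonic minorant}

\begin{lemma}\label{envelope}
There are a subharmonic function $U$ on $\mathbb C$ and a closed set $E\subset\mathbb R$, with $\mathbb R\setminus E$ bounded and containing the nodes, such that:

(i) $U\le b|y|$, $U=0$ on $E$, and $U-b|y|\to0$ as $\nu\to\infty$;

(ii) $U-\sum_j\log|\nu-x_j|$ is continuous on $\mathbb C$ and harmonic off $E$;

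(iii) $e^{U(x)}\ge\prod_j\min(1,|x-x_j|/\lambda)$ for real $x$.
\end{lemma}

\begin{proof}
We start from the exponent familiar from Bessel asymptotics,
\[
k(z)=\operatorname{Re}\sqrt{1-z^2}+\log\left|\frac z{1+\sqrt{1-z^2}}\right| .
\]
It vanishes on the real half-lines $|z|\ge1$. On both sides of them its derivative in the direction away from the axis is $\sqrt{1-z^{-2}}\ge0$. Hence $k-\log|z|$ is subharmonic on $\mathbb C$. On $[-1,1]$ we have $\log|z|\le k\le0$, and $k-|\operatorname{Im}z|\to0$ at infinity. The maximum principle in each half-plane gives $k\le|\operatorname{Im}z|$. Put $U_0(\nu)=\sum_jk((\nu-x_j)/\lambda)$, so that $U_0\le b|y|$.

Let $v$ be the supremum of all subharmonic functions below the obstacle
\[
O=b|y|-\sum_j\log|\nu-x_j| .
\]
This family contains $U_0-\sum_j\log|\nu-x_j|$. By the maximum principle it is locally bounded above, also near the nodes. The obstacle is continuous as an extended-valued function, so the upper regularisation of $v$ belongs to the family and $v$ is subharmonic. By Poisson modification, $v$ is harmonic off the closed set $E=\{v=O\}$, which contains no node.

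The set $E$ is real. Otherwise the maximum principle would give $v=O$ in a whole half-plane, which is impossible next to a node. The Riesz measure of $v$ is carried by $E$, and the restriction of $v$ to $E$ is continuous. The continuity principle for potentials then makes $v$ continuous everywhere.

Set $U=v+\sum_j\log|\nu-x_j|$. Then $U_0\le U\le b|y|$, which gives (i) and (iii). It also shows that $E$ contains every real point at distance at least $\lambda$ from all nodes.
\end{proof}

We next use the Ohsawa--Takegoshi extension theorem in the following one-variable form \cite{OT}. If $\varphi$ is subharmonic on $\mathbb C$ and $\varphi(0)>-\infty$, there is an entire function $W$ with $W(0)=1$ and
\begin{equation}
\int_{\mathbb C}|W|^2e^{-\varphi}(1+|z|^2)^{-3}dx\,dy\le Ce^{-\varphi(0)} .
\label{ot}
\end{equation}

\begin{lemma}\label{distance}
For all real $x_0$, $e^{2U(x_0)}\le CN^3d(x_0)^2$.
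\end{lemma}

\begin{proof}
We may assume that $x_0$ is not a node. Apply (\ref{ot}) with $z=\delta(\nu-x_0)$ and $\varphi=2U$, and regard $W$ as a function of $\nu$. Then $W(x_0)=1$. Also $W(x_j)=0$, because $e^{-2U}$ is not integrable near $x_j$. The mean-value inequality on discs of radius $1/a$, together with $U\le b|y|$, gives
\[
|W(\nu)|^2\le C(a/\delta)^2e^{-2U(x_0)}e^{2b|y|}\bigl(1+\delta^2|\nu-x_0|^2\bigr)^3 .
\]
Hence $W_1=W\operatorname{sinc}^4[\delta(\nu-x_0)/4]$ has exponential type at most $b+\delta=a$, and
\[
\int_{\mathbb R}|W_1|^2\le Ca^2\delta^{-3}e^{-2U(x_0)} .
\]
By the Paley--Wiener theorem, $W_1(\nu)=\int_{-a}^aw(t)e^{i\nu t}dt$ with $\tau\|w\|^2\le CN^3e^{-2U(x_0)}$. Integration against $w$ annihilates each $e^{ix_jt}$. Therefore $1=W_1(x_0)\le\sqrt\tau\,\|w\|\,d(x_0)$.
\end{proof}

Combining Lemma~\ref{distance} with (\ref{trunc}) and (\ref{nodes}), we obtain
\begin{equation}
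\eta^2:=\int_{\mathbb R}|\hat H|^2e^{2U}dx\le CN^5D^2 .
\label{eta}
\end{equation}

\subsection{The exponent}

The next inequality is the origin of the tangent. It holds however the gaps of $E$ are arranged.

\begin{lemma}\label{green}
Let $x_0\in\mathbb R\setminus E$, and let $g$ be the Green function of $\mathbb C\setminus E$ with pole $x_0$, set to zero on $E$. For $0<\vartheta<1$,
\begin{equation}
\int_{\mathbb R}(g+\log\vartheta)_+\,dx\le\frac4\pi\arctan\vartheta\int_{\mathbb R}g\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The map $\xi=1/(x_0-\nu)$ preserves the upper half-plane and sends $E\cup\{\infty\}$ to a compact real set. If this set has equilibrium measure $\mu$ and capacity $\gamma$, then $g=\int\log|\xi-t|\,d\mu(t)-\log\gamma$. Consequently
\[
Z(\nu)=-\gamma\exp\Bigl(-\int\log(\xi-t)\,d\mu(t)\Bigr)
\]
maps the upper half-plane holomorphically into the upper half of the unit disc, with $|Z|=e^{-g}$.

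On this half-disc define
\[
\Psi(z)=\frac1\pi\int_{-\vartheta}^{\vartheta}\frac{(1-|z|^2)(1-t^2)\operatorname{Im}z}{|z-t|^2\,|1-tz|^2}\,\log\frac\vartheta{|t|}\,dt .
\]
The kernel equals $\operatorname{Im}z\,(|z-t|^{-2}-|1-tz|^{-2})$, the Poisson kernel of the diameter. So $\Psi$ is the harmonic function with the same boundary values as the subharmonic function $(\log(\vartheta/|z|))_+$. It majorises that function, since a logarithmic singularity at the single boundary point $0$ does not affect the maximum principle.

For $|z_0|=1$ we have $\frac d{dt}\bigl(t\,|z_0-t|^{-2}\bigr)=(1-t^2)|z_0-t|^{-4}$. Integration by parts then gives, uniformly on the closed semicircle,
\[
\lim_{z\to z_0}\frac{\Psi(z)}{\log(1/|z|)}
=\frac2\pi\int_{-\vartheta}^{\vartheta}\frac{\operatorname{Im}z_0}{|z_0-t|^2}\,dt
=\frac2\pi\arctan\frac{2\vartheta\operatorname{Im}z_0}{1-\vartheta^2}\le\frac4\pi\arctan\vartheta .
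\]

In the upper half-plane, $g$ is the Poisson integral of its boundary values. Hence $\pi y\,g(iy)\to\int g\,dx$ as $y\to\infty$, and in particular $|Z(iy)|\to1$. The function $\Psi\circ Z$ is positive, harmonic and at least $(g+\log\vartheta)_+$. Its Poisson representation gives
\[
\int(g+\log\vartheta)_+\,dx\le\liminf_{y\to\infty}\pi y\,\Psi(Z(iy)).
\]
The last three limits prove the lemma.
\end{proof}

\begin{lemma}\label{point}
For all real $x_0$, $|\hat H(x_0)|^2\le2T\eta^2\theta_1^{-2N}$.
\end{lemma}

\begin{proof}
The function $V=\log|\hat H|+U$ is subharmonic, and $V-T|y|/2$ is bounded above. Poisson majorisation in each half-plane and Jensen's inequality give $\int e^{2V(x+iy)}dx\le\eta^2e^{T|y|}$. The mean-value inequality on discs of radius $1/T$ then gives $e^{2V}\le(2e/\pi)T\eta^2e^{T|y|}$. With $B=\frac12\log(2T\eta^2)$, it follows that
\begin{equation}
\log|\hat H|\le B+\tfrac12T|y|-U\quad\text{on }\mathbb C .
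\label{majorant}
\end{equation}
This settles the case $x_0\in E$. By continuity, we may now assume that $x_0\notin E$ is not a node. Let $g$ be as in Lemma~\ref{green}.

By Lemma~\ref{envelope}, $b|y|-U$ vanishes on $E$ and at infinity. Its Riesz charge in $\mathbb C\setminus E$ is $(b/\pi)\,dx$ on the real gaps, minus a unit mass at each node. Green's representation at $x_0$ therefore reads
\begin{equation}
U(x_0)=\frac b\pi\int g\,dx-\sum_jg(x_j).
\label{rep}
\end{equation}

Put $\Lambda=\log(1/\theta_1)$. The bounded domain $\{g>\Lambda\}$ has Green function $g-\Lambda$ with pole $x_0$. Let $m$ be its harmonic measure at $x_0$. The Poisson--Jensen formula and (\ref{rep}) give
\begin{align*}
\int|y|\,dm&=\frac1\pi\int(g-\Lambda)_+\,dx,\\
\int U\,dm&=U(x_0)+\sum_j(g(x_j)-\Lambda)_+\ \ge\ \frac b\pi\int g\,dx-N\Lambda .
\end{align*}
Integrate (\ref{majorant}) against $m$, and use the subharmonicity of $\log|\hat H|$:
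\[
\log|\hat H(x_0)|\le B+N\Lambda+\frac1\pi\left[\frac T2\int(g-\Lambda)_+\,dx-b\int g\,dx\right].
\]
Our choice of $\theta_1$ makes $(2T/\pi)\arctan\theta_1=b$. By Lemma~\ref{green}, the bracket is not positive.
\end{proof}

We can now finish the proof of Proposition~\ref{prop}. Let $S$ be the set of real points within $\theta_1\lambda$ of a node. Since $\theta_1\le2b/T$, its measure is at most $2N\theta_1\lambda\le4N^2/T$. Outside $S$, Lemma~\ref{envelope}(iii) gives $e^U\ge\theta_1^N$. Using Lemma~\ref{point} on $S$ and the definition of $\eta$ outside it,
\[
\|H_0\|^2=\int|\hat H|^2dx\le(8N^2+1)\,\eta^2\theta_1^{-2N}.
\]
Together with (\ref{trunc}) and (\ref{eta}), this gives $\|H\|^2\le CN^7\theta_1^{-2N}D^2$.

Finally, $d\log\tan x/d\log x=2x/\sin2x\le\pi/2$ on $(0,\pi/4]$. Hence $\theta_1\ge(1-1/2N)^{\pi/2}\theta$, and so $\theta_1^{2N}\ge2^{-\pi}\theta^{2N}$. This proves Proposition~\ref{prop}, and with it Theorems~\ref{main} and~\ref{any}.

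\section{Conclusion}

Frequency-shifted copies of one shaped pulse, driving a few unpoled sections, herald photons of any sufficiently short shape without a filter. The worst-case error falls by a factor $\tan^2(\pi\tau/4T)$ per pump in the limit of many pumps. No group-velocity-matched design with the same walk-off window has a better exponent, and neither does any other dispersion with a fixed herald mode. The polynomial prefactor in $N$ remains undetermined.

The tabulated purities are predictions of the ideal model. They exclude multi-pair emission, loss between sections, higher-order dispersion, residual pump--signal walk-off and the waveguide inhomogeneity seen in Ref.~\cite{Ansari}. The scheme also requires phase-stable pumps. A two-section experiment would be the simplest test, since it is already predicted to exceed the purity that any single-pump AGVM crystal of the same total length can reach for the third-order mode.

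\begin{thebibliography}{99}
\bibitem{Brecht} B. Brecht, D. V. Reddy, C. Silberhorn, and M. G. Raymer, Phys. Rev. X \textbf{5}, 041017 (2015).
\bibitem{MeyerScott} E. Meyer-Scott \emph{et al.}, Phys. Rev. A \textbf{95}, 061803(R) (2017).
\bibitem{Ansari} V. Ansari \emph{et al.}, Opt. Express \textbf{26}, 2764 (2018), arXiv:1711.09678.
\bibitem{Mosley} P. J. Mosley \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 133601 (2008).
\bibitem{Faleo} T. Faleo \emph{et al.}, arXiv:2510.06196.
\bibitem{Quesada} N. Quesada and A. M. Bra\'nczyk, Phys. Rev. A \textbf{98}, 043813 (2018).
\bibitem{Bhattacharjee} A. Bhattacharjee \emph{et al.}, arXiv:2608.12544.
\bibitem{Walton} Z. D. Walton, A. V. Sergienko, B. E. A. Saleh, and M. C. Teich, arXiv:quant-ph/0405021.
\bibitem{Christensen} J. B. Christensen, C. J. McKinstrie, and K. Rottwitt, Phys. Rev. A \textbf{94}, 013819 (2016).
\bibitem{URen} A. B. U'Ren, R. K. Erdmann, M. de la Cruz-Gutierrez, and I. A. Walmsley, arXiv:quant-ph/0611018.
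\bibitem{Cui} L. Cui \emph{et al.}, arXiv:1811.07646; J. Li \emph{et al.}, arXiv:2002.00314.
\bibitem{Ma} M. Ma, L. Cui, and X. Li, arXiv:2008.03963.
\bibitem{Montenegro} L. Montenegro and R. F. Barros, arXiv:2606.19219.
\bibitem{Dolph} C. L. Dolph, Proc. IRE \textbf{34}, 335 (1946).
\bibitem{Slepian} D. Slepian, Bell Syst. Tech. J. \textbf{57}, 1371 (1978).
\bibitem{BoasKac} R. P. Boas and M. Kac, Duke Math. J. \textbf{12}, 189 (1945).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Hayman} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic Functions}, Vol.~1 (Academic Press, 1976).
\bibitem{Deshpande} A. Deshpande, L. Rademacher, S. Vempala, and G. Wang, Theory Comput. \textbf{2}, 225 (2006).
\bibitem{OT} T. Ohsawa and K. Takegoshi, Math. Z. \textbf{195}, 197 (1987); T. Ohsawa, Publ. RIMS \textbf{24}, 265 (1988); Q. Guan and X. Zhou, Ann. of Math. \textbf{181}, 1139 (2015).
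\end{thebibliography}

\end{document}
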